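# Deciding Hyperproperties with One Eventuality by Slicing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We revisit satisfiability of $\forall\exists^*$ HyperLTL formulas with a single eventuality, combined with an arbitrary LTL specification. Beutner, Carral, Finkbeiner, Hofmann, and Krötzsch proved this problem decidable by a reduction to alternating Büchi pushdown systems. We give a short proof that needs only the translation of LTL into Büchi automata. First, each trace marks the step at which its eventuality is met. This turns the hyperproperty into a condition on the set of letters occurring at each step. We then decide that condition by searching for a cycle in a finite graph. The proof treats the whole fragment at once and lowers the upper bound from 3EXPTIME to EXPSPACE. A separate reduction shows that the new bound is optimal.

## 1 Introduction

Many system requirements, notably in information-flow security, compare several executions. They are known as hyperproperties [7], and HyperLTL [6] expresses them by placing trace quantifiers in front of an LTL formula. Satisfiability becomes undecidable as soon as an existential quantifier may follow a universal one [8], and it is $\Sigma^1_1$-complete for the full logic [10].

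Beutner et al. [2] found a decidable class with such an alternation. They pair an arbitrary LTL formula, which constrains each trace on its own, with a hyperproperty from the fragment $\forall\exists^*.\,\Diamond(\bigcirc^*)$. This fragment has one universal quantifier, any number of existential quantifiers, and one eventuality, under which only next operators occur. Their decidability theorem [2, Theorem 4.5] is the first for HyperLTL formulas that can force a model to be infinite.

**Example 1.1** (after [9]). Consider
$$\psi := (\neg a)\,\mathcal U\,(a\wedge\bigcirc\Box\neg a),\qquad \varphi := \forall\pi\,\exists\pi'.\ \Diamond(a_\pi\wedge\bigcirc a_{\pi'}).$$
The traces satisfying $\psi$ are $t_0,t_1,\dots$, where $a$ holds on $t_n$ exactly at position $n$. By $\varphi$, a model containing $t_n$ also contains $t_{n+1}$. So $\{t_0,t_1,\dots\}$ is a model, and no model is finite. ◁

**Slicing a Model.** The proof in [2] follows a trace to its witness, that witness to its own witness, and so on. This walk moves forwards and backwards in time, so a stack is used to remember the position. Propositional conjuncts require a richer stack alphabet, and several witnesses require alternation. The proof concludes with the emptiness test for alternating Büchi pushdown systems [3].

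We instead look at all traces together, one position at a time. The *slice* of a model at position $i$ is the set of letters that its traces show at $i$. A trace consults its witnesses at a single position. Once each letter records the first letter of its trace and a bounded lookahead, the existence of witnesses can be read off one slice. There are only finitely many possible slices, so a finite graph suffices.

**Main Results.** We reprove the decidability theorem in full, including next operators, propositional conjuncts, and any number of existential quantifiers. The proof consists of two lemmas and improves the bounds of [2], as Table 1 shows. We also prove a matching lower bound, which is independent of the decidability proof.

*Table 1. Satisfiability in combination with an arbitrary LTL specification.*

| Hyperproperty | Beutner et al. [2] | This paper |
|---|---|---|
| $\forall\exists.\,\Diamond(\bigcirc^*)$ | in 2EXPTIME | in EXPSPACE [Thm. 3.1] |
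| $\forall\exists^*.\,\Diamond(\bigcirc^*)$ | in 3EXPTIME | EXPSPACE-complete [Thms. 3.1, 4.1] |

**Structure.** Section 2 fixes notation. Section 3 proves decidability, and Section 4 proves the lower bound.

**Related Work.** Other decidable cases of HyperLTL restrict the quantifier prefix [8], or the size of models or the nesting of temporal operators [13]. For hypertrace logic, Chalupa et al. [4] obtain decidability via S1S when the only alternation of quantifiers over the model is from existential to universal. The proof in [2] is the only earlier one we know for the present fragment. We take from it the idea of storing a lookahead in each letter.

The other ingredients also have precedents. Bartocci et al. [1] use slices to study the expressiveness of hyperlogics. Describing a model by a sequence of sets, each element of which lies on a run, is the *quasimodel* method of Hodkinson, Wolter, and Zakharyaschev for monodic first-order temporal logic [12]. We check the acceptance of all runs with the *breakpoint* technique of Miyano and Hayashi [14]. Our contribution is the observation that the fragment of [2] yields to these ideas, and the resulting direct proof. We use no theorem from these works.

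## 2 Preliminaries

Let $AP$ be the finite set of atomic propositions occurring in the input. A *letter* is a set of propositions, and a *trace* is an infinite sequence $t=t(0)t(1)\cdots$ of letters. For any set $X$ of infinite sequences, its *slice* at position $i$ is
$$X(i):=\{x(i)\mid x\in X\}.$$

### 2.1 Specifications and Notation

We use LTL with the usual operators $\bigcirc$ (next), $\mathcal U$ (until), $\Diamond$ (eventually), and $\Box$ (globally). The body of a HyperLTL formula is an LTL formula over atoms $a_\pi$, where $a_\pi$ holds at position $i$ if $a$ holds at position $i$ of the trace bound to $\pi$. The fragment $\forall\exists^*.\,\Diamond(\bigcirc^*)$ consists of the formulas
$$\varphi=\forall\pi_0\,\exists\pi_1\dots\exists\pi_m.\ (\Diamond\theta)\wedge\chi,$$
where $\bigcirc$ is the only temporal operator in $\theta$, and $\chi$ has no temporal operators. A set $T$ of traces satisfies $\varphi$ if for every $t_0\in T$ there are *witnesses* $t_1,\dots,t_m\in T$ such that the tuple $(t_0,\dots,t_m)$ satisfies $\theta$ at some position and $\chi$ at position $0$.

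**Definition 2.1.** A *specification* $(\psi,\varphi)$ consists of an LTL formula $\psi$ and a HyperLTL formula $\varphi$. A *model* is a non-empty set of traces that satisfies $\varphi$ and whose members all satisfy $\psi$. The specification is *satisfiable* if it has a model.

### 2.2 Automata

A *Büchi automaton* $\mathcal A=(Q,Q_0,\delta,F,L)$ is a finite directed graph $(Q,\delta)$ with initial states $Q_0\subseteq Q$, accepting states $F\subseteq Q$, and a letter $L(q)$ for each state $q$. An *accepting run* is an infinite path $r$ that starts in $Q_0$ and visits $F$ infinitely often. It accepts the trace $L(r(0))L(r(1))\cdots$.

**Theorem 2.2** (Vardi and Wolper [16]). *From an LTL formula of length $n$, one can construct in time $2^{O(n)}$ a Büchi automaton that accepts exactly the traces, over the propositions of the formula, that satisfy it.*

An automaton with labels on its transitions is brought into our format by pairing each state with the letter read next.

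## 3 Deciding a Single Eventuality

**Theorem 3.1.** *Given an LTL formula $\psi$ and a formula $\varphi$ in $\forall\exists^*.\,\Diamond(\bigcirc^*)$, one can decide in exponential space whether $(\psi,\varphi)$ is satisfiable.*

Fix $\psi$ and $\varphi=\forall\pi_0\exists\pi_1\dots\exists\pi_m.\,(\Diamond\theta)\wedge\chi$. We first replace $\varphi$ by a condition on individual slices, and then decide that condition.

### 3.1 From Witnesses to Slices

Since $\bigcirc$ commutes with the Boolean connectives, we may write $\theta$ as a Boolean combination of formulas $\bigcirc^j a_\pi$ with $0\le j\le k$, where $k$ is at most the length of the input. We introduce the following fresh propositions, for all $a\in AP$ and $0\le j\le k$:

- $a^{\mathrm{init}}$ records the value of $a$ at position $0$;
- $a^j$ records the value of $a$ exactly $j$ steps ahead;
- $w$ marks a position at which the trace asks for witnesses.

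The following LTL formula enforces these meanings and makes every trace ask at least once:
$$\hat\psi:=\psi\wedge\Diamond w\wedge\bigwedge_{a\in AP}\Big[\big((a\wedge\Box a^{\mathrm{init}})\vee(\neg a\wedge\Box\neg a^{\mathrm{init}})\big)\wedge\bigwedge_{j=0}^{k}\Box\big(a^j\leftrightarrow\bigcirc^j a\big)\Big].$$

Obtain $\beta$ from $\theta\wedge\chi$ by replacing each $\bigcirc^j a_\pi$ in $\theta$ with $a^j_\pi$, and each $a_\pi$ in $\chi$ with $a^{\mathrm{init}}_\pi$. The formula $\beta$ is propositional, so we can evaluate it on a tuple of $m+1$ letters. For all traces $t_0,\dots,t_m$ satisfying $\hat\psi$ and all positions $i$,
$$\beta\big(t_0(i),\dots,t_m(i)\big)\iff(t_0,\dots,t_m)\text{ satisfies }\theta\text{ at }i\text{ and }\chi\text{ at }0.\tag{1}$$

**Definition 3.2.** A set $B$ of letters is *closed* if for every $\sigma_0\in B$ with $w\in\sigma_0$ there are $\sigma_1,\dots,\sigma_m\in B$ such that $\beta(\sigma_0,\dots,\sigma_m)$ holds.

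**Lemma 3.3.** *The specification $(\psi,\varphi)$ is satisfiable iff there is a non-empty set of traces satisfying $\hat\psi$ all of whose slices are closed.*

*Proof.* Let $T$ be a model. For each $t\in T$, choose witnesses in $T$ and a position $i_t$ at which they satisfy $\theta$ together with $t$. Extend $t$ to a trace $\hat t\models\hat\psi$ by setting $w$ exactly at $i_t$ and giving the other fresh propositions their intended values. Let $\hat T:=\{\hat t\mid t\in T\}$. If a letter $\hat t(i)\in\hat T(i)$ contains $w$, then $i=i_t$. By (1), the chosen witnesses $t_1,\dots,t_m$ of $t$ give $\beta(\hat t(i),\hat t_1(i),\dots,\hat t_m(i))$. Hence $\hat T(i)$ is closed.

Conversely, let $\hat T$ be a set as in the statement, and let $t_0\in\hat T$. As $t_0\models\Diamond w$, we have $w\in t_0(i)$ for some $i$. As $\hat T(i)$ is closed, there are $t_1,\dots,t_m\in\hat T$ with $\beta(t_0(i),\dots,t_m(i))$. By (1), these traces are witnesses for $t_0$. So $\hat T$ satisfies $\varphi$, and erasing the fresh propositions yields a model of $(\psi,\varphi)$. ∎

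**Example 3.4.** In the model $\{t_0,t_1,\dots\}$ of Example 1.1, we mark $t_n$ at position $n$. Here $\beta=a^0_\pi\wedge a^1_{\pi'}$. Restricted to $w,a^0,a^1$, every slice equals $\{\{w,a^0\},\{a^1\},\emptyset\}$. The first letter asks for a witness, and the second provides it. ◁

### 3.2 From Slices to a Finite Graph

Let $\mathcal A=(Q,Q_0,\delta,F,L)$ be a Büchi automaton for $\hat\psi$. Call a set $S\subseteq Q$ *closed* if $\{L(q)\mid q\in S\}$ is closed. We can pass from traces to runs by choosing an accepting run for each trace, and back by taking labels. So by Lemma 3.3, we must decide whether $\mathcal A$ has a non-empty set of accepting runs all of whose slices are closed.

We guess the slices $S$ one after another. A subset $O\subseteq S$ tracks the runs that still owe a visit to $F$, and it is refilled whenever it becomes empty.

**Definition 3.5.** The vertices of the graph $\mathcal G$ are the pairs $(S,O)$ where $S\subseteq Q$ is non-empty and closed, and $O\subseteq S$. There is an edge from $(S,O)$ to $(S',O')$ iff

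- **(E1)** every state in $S$ has a $\delta$-successor in $S'$, and every state in $S'$ has a $\delta$-predecessor in $S$;
- **(E2)** every state in $O\setminus F$ has a $\delta$-successor in $O'$; and
- **(E3)** if $O=\emptyset$, then $O'=S'$.

An infinite path $(S_0,O_0)(S_1,O_1)\cdots$ is *good* if $S_0\subseteq Q_0$ and $O_i=\emptyset$ for infinitely many $i$.

**Lemma 3.6.** *The automaton $\mathcal A$ has a non-empty set of accepting runs all of whose slices are closed iff $\mathcal G$ has a good path.*

*Proof.* Let $R$ be such a set of runs, and put $S_i:=R(i)$. These sets are non-empty and closed, they satisfy (E1), and $S_0\subseteq Q_0$. We define the sets $O_i$ in rounds, starting with $O_0:=\emptyset$. Given $O_i=\emptyset$, choose a finite $R'\subseteq R$ with $R'(i+1)=S_{i+1}$. For $j=i+1,i+2,\dots$, put
$$O_j:=\{r(j)\mid r\in R'\text{ and }r(h)\notin F\text{ for all }i<h<j\},$$
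and start the next round at the first $j$ with $O_j=\emptyset$. Such a $j$ exists because $R'$ is finite and its runs are accepting. We have $O_j\subseteq S_j$, and $O_{i+1}=S_{i+1}$ gives (E3). If a run $r$ contributes $r(j)\notin F$ to $O_j$, then it contributes $r(j+1)$ to $O_{j+1}$, which gives (E2). The resulting path is good.

Conversely, let $(S_0,O_0)(S_1,O_1)\cdots$ be a good path. Let $R$ be the set of all accepting runs $r$ with $r(i)\in S_i$ for every $i$. It suffices to show that $R(i)=S_i$ for every $i$, since these sets are non-empty and closed.

Call a finite path $q_0\cdots q_h$ of $\mathcal A$ a *partial run* if $q_g\in S_g$ for all $g\le h$. We claim that every partial run extends to a strictly longer one ending in $F$. Choose $j\ge h$ with $O_j=\emptyset$, and use (E1) to extend the partial run to position $j+1$. By (E3), its last state now lies in $O_{j+1}$. As long as the last state is not in $F$, use (E2) to extend by a state of the next $O$-set. Some later $O$-set is empty, so this process stops, and it can only stop in $F$. This proves the claim.

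Now let $q\in S_i$. Following predecessors by (E1) gives a partial run $q_0\cdots q_i$ with $q_i=q$ and $q_0\in S_0\subseteq Q_0$. Applying the claim again and again extends it to an accepting run in $R$. Hence $q\in R(i)$. ∎

*Proof of Theorem 3.1.* By Lemmas 3.3 and 3.6, $(\psi,\varphi)$ is satisfiable iff the finite graph $\mathcal G$ has a good path. This holds iff some vertex $(S,\emptyset)$ lies on a cycle and is reachable from a vertex $(S_0,O_0)$ with $S_0\subseteq Q_0$. As $\mathcal G$ is computable, the problem is decidable.

For the space bound, let $n$ be the length of the input. The formulas $\hat\psi$ and $\beta$ have length polynomial in $n$, so $\mathcal A$ can be built in time $2^{\mathrm{poly}(n)}$ by Theorem 2.2. A vertex of $\mathcal G$ takes $2|Q|$ bits. Closedness and (E1)–(E3) can be tested in space polynomial in $|Q|+n$, the former by trying the tuples in $S^{m+1}$ one at a time. We guess the path and the cycle edge by edge, storing only the current edge and the vertex to be revisited. This takes nondeterministic exponential space, which equals EXPSPACE by Savitch's theorem [15]. ∎

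**Remark 3.7.** If we read propositions as unary predicates, the condition in Lemma 3.3 is satisfiability of the first-order temporal sentence
$$\forall x\,\Big(\hat\psi(x)\wedge\Box\big(w(x)\to\exists y_1\dots\exists y_m\ \beta(x,y_1,\dots,y_m)\big)\Big).$$
This sentence is monadic and *monodic*: each temporal subformula has at most one free variable. Satisfiability of such sentences is EXPSPACE-complete [11], so Section 3.2 is a direct proof of a special case of that upper bound. We have not seen this connection to [2] made before. ◁

## 4 A Matching Lower Bound

The bound in Theorem 3.1 is tight. As in the NEXPTIME-hardness proof of [2], each trace describes one cell of a Turing machine at one step. Here the step is a position on the trace, and each cell is justified by its three predecessors, as in the simulation of time by alternating space [5].

**Theorem 4.1.** *Satisfiability of specifications with a hyperproperty in $\forall\exists^*.\,\Diamond(\bigcirc^*)$ is EXPSPACE-hard, already with four existential quantifiers and $\chi=\top$.*

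*Proof.* Fix a deterministic one-tape Turing machine $M$ for an EXPSPACE-complete language. On input $x$, it stays within cells $0,\dots,2^n-1$, where $n$ is polynomial in $|x|$. We let halting configurations repeat forever. Let $\Delta$ be the set of cell contents: tape symbols, and pairs of a tape symbol and a state for the cell under the head. Write $c(i,p)\in\Delta$ for the content of cell $p$ after $i$ steps. There is a function $f$, depending only on $M$, such that
$$c(i+1,p)=f\big(c(i,p-1),\,c(i,p),\,c(i,p+1)\big),$$
with cell numbers taken modulo $2^n$. The machine accepts iff some $c(i,p)$ lies in the set $\Delta_{\mathrm{acc}}$ of pairs with an accepting state.

A *claim* is a triple $(i,p,\gamma)$ of a step, a cell, and a content. It is *true* if $c(i,p)=\gamma$. We encode it as a trace that shows $p$ in binary and $\gamma$ at every position, on which $\mathit{now}$ holds exactly at position $i$, and on which $\mathit{start}$ holds exactly at position $0$. An LTL formula $\psi$ of polynomial size defines the set of these traces. Writing $p_\pi$ and $\gamma_\pi$ for the values shown on $\pi$, let
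$$\varphi:=\forall\pi\,\exists\pi_{-1}\exists\pi_0\exists\pi_1\exists\pi'.\ \Diamond\big(\gamma_{\pi'}\in\Delta_{\mathrm{acc}}\wedge(\mathit{base}\vee\mathit{step})\big),$$
where
$$\begin{aligned}\mathit{base}&:=\mathit{start}_\pi\wedge\mathit{now}_\pi\wedge\gamma_\pi=c(0,p_\pi),\\ \mathit{step}&:=(\bigcirc\mathit{now}_\pi)\wedge\gamma_\pi=f(\gamma_{\pi_{-1}},\gamma_{\pi_0},\gamma_{\pi_1})\wedge\bigwedge_{d\in\{-1,0,1\}}\big(\mathit{now}_{\pi_d}\wedge p_{\pi_d}=p_\pi+d\big).\end{aligned}$$
All comparisons are Boolean formulas computable in polynomial time. For $\mathit{base}$, this holds because all but at most $|x|+1$ cells initially contain a plain blank.

If $M$ accepts, the set of all true claims is a model. We bind $\pi'$ to a true claim with content in $\Delta_{\mathrm{acc}}$. A true claim about step $0$ satisfies $\mathit{base}$ at position $0$. A true claim about step $i+1$ satisfies $\mathit{step}$ at position $i$, with the true claims about its three predecessors as witnesses.

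Conversely, every claim $(i,p,\gamma)$ in a model is true, by induction on $i$. If its eventuality is met by $\mathit{base}$, then $i=0$ and $\gamma=c(0,p)$. If it is met by $\mathit{step}$, then $i>0$ and $\gamma$ results from applying $f$ to the contents of claims in the model about cells $p-1,p,p+1$ at step $i-1$. These claims are true by induction, so $\gamma=c(i,p)$. Finally, a model is non-empty and therefore contains a witness for $\pi'$. This is a true claim with content in $\Delta_{\mathrm{acc}}$, so $M$ accepts. ∎

## 5 Conclusion

A single eventuality lets a trace consult its witnesses in one slice only. This reduces satisfiability of $\forall\exists^*.\,\Diamond(\bigcirc^*)$ with an LTL specification to a cycle search in a finite graph, and the problem is EXPSPACE-complete. The same view indicates where the method ends. With two eventualities, one witness would have to be recognized in two different slices, and satisfiability is indeed undecidable there [2, Section 4.5]. Our lower bound uses four existential quantifiers, and we leave the exact complexity for a single one open.
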